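\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\dt}{\partial_t}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
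\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\n}{\mathbf n}

\title[Compressible surface-internal waves with large critical data]{Compressible viscous surface-internal waves: local well-posedness for large critical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two layers of viscous barotropic fluid over a rigid bottom, with a free upper surface and a free interface. We prove local well-posedness for arbitrarily large data in scaling-critical spaces: the surfaces lie in $B^{1+2/p}_{p,1}$ and the density in $B^{3/p}_{p,1}$, for any $3<p<\infty$. Either the density is positive and the momentum lies in $B^{3/p-1}_{p,1}$, or vacuum is allowed and the velocity lies in $B^{1/2}_{2,1}$. The lifespan is uniform in the two surface tension coefficients, and the solution is continuous in them, down to zero. The summability index $1$ for the surfaces cannot be raised. We also remove the smallness condition and the restriction on the surface tensions from the high-regularity existence theorem of Jang, Tice and Wang.
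\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

Let $\mathrm T^2$ be a flat rectangular torus and let $b,\ell>0$. We study two viscous barotropic fluids that move under gravity and occupy the layers
\[
\Omega_+(t)=\{\eta_-<y_3<\ell+\eta_+\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-\}
\]
of $\mathrm T^2\times\mathbb R$. The functions $\eta_\pm(y_1,y_2,t)$ are unknown. Let $\Gamma_\pm(t)$ be the upper boundary of $\Omega_\pm(t)$, let $\n$ be its upward unit normal, and put $\cH=\dv_*(\nabla_*\eta/\sqrt{1+|\nabla_*\eta|^2})$. A star marks horizontal derivatives and components, and we usually drop the subscripts $\pm$. The stress is
\[
\mathbb T=\mathbb S(\nabla u)+(p_{atm}-P(\rho))\mathbb I,\qquad
\mathbb S(G)=\mu\big(G+G^T-\tfrac23\tr G\,\mathbb I\big)+\mu'\tr G\,\mathbb I,
\]
with constants $\mu_\pm>0$, $\mu'_\pm\ge0$ and pressure laws $P_\pm$. Given surface tension coefficients $\sigma_\pm\ge0$, the density $\rho$ and velocity $u$ satisfy
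\begin{equation}\label{euler}
\begin{cases}
\dt\rho+\dv(\rho u)=0,\quad \rho(\dt u+u\cdot\nabla u)=\dv\mathbb T-g\rho e_3&\text{in }\Omega_\pm(t)\\
\dt\eta=u_3-u_*\cdot\nabla_*\eta&\text{on }\Gamma_\pm(t)\\
\mathbb T_+\n=\sigma_+\cH\n&\text{on }\Gamma_+(t)\\
(\mathbb T_--\mathbb T_+)\n=\sigma_-\cH\n,\quad u_+=u_-&\text{on }\Gamma_-(t)\\
u=0&\text{on }\{y_3=-b\}.
\end{cases}
\end{equation}
We prescribe data $(\eta_0,\rho_0,u_0)$ whose layers have positive thickness:
\[
\mathfrak d(\eta_0):=\inf_{\mathrm T^2}\min\{\ell+\eta_{0,+}-\eta_{0,-},\ b+\eta_{0,-}\}>0 .
\]

\subsection{Reformulation in Lagrangian coordinates}

Put $\Omega=\mathrm T^2\times(-b,\ell)$, $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$, $z_+=\ell$, $z_-=0$, $\Sigma_\pm=\{x_3=z_\pm\}$, $\Sigma=\Sigma_+\cup\Sigma_-$ and $\Sigma_b=\{x_3=-b\}$. We flatten the layers by a regularizing map of the kind used by Lannes \cite{La}:
\begin{equation}\label{Theta}
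\Theta[\eta](x)=x+e_3\sum_\pm\beta_\pm(x_3)\,e^{-\ep_0|x_3-z_\pm||D|}\eta_\pm .
\end{equation}
Here $D=-i\nabla_*$, $\beta_+=\max\{x_3/\ell,0\}$ and $\beta_-=\min\{1-x_3/\ell,1+x_3/b\}$. Up to an error $O(\ep_0\||D|\eta\|_{L^\infty})$, the Jacobian is $(\ell+\eta_+-\eta_-)/\ell$ in $\Omega_+$ and $(b+\eta_-)/b$ in $\Omega_-$. We fix $\ep_0>0$ so small that it is bounded below for $\eta$ near $\eta_0$. This does not restrict the size of $\eta_0$.

Let $X$ be the flow of $u$ starting from $X_0=\Theta[\eta_0]$, and set
\[
v=\dt X=u\circ X,\qquad F=\nabla X,\qquad m=(\rho_0\circ X_0)\det\nabla X_0 .
\]
The continuity equation says that $\rho\circ X=m/\det F$. For test fields $\phi$ on $\bar\Omega$ that vanish on $\Sigma_b$, write $\langle\Div G,\phi\rangle=-\int_\Omega G:\nabla\phi$ and $\langle\ka\delta_\Sigma,\phi\rangle=\int_\Sigma\ka\cdot\phi$. Define
\[
A(F)G=\mathbb S(GF^{-1})\cof F,\qquad
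\bP(m,F)=\big(p_{atm}-P(m/\det F)\big)\cof F+g\Big(\int_{x_3}^\ell m\Big)e_3\otimes e_3 .
\]
Let $\Phi(M)$ be the gradient of the area element $M\mapsto|Me_1\times Me_2|$ on $3\times2$ matrices. On $\Sigma$ put
\[
\ka[X]=\dv_*\Phi(\nabla_*X),\qquad \cN=\p_1X\times\p_2X,\qquad \nu=\cN/\cN_3 .
\]
For smooth $X$ we have $\ka[X]=(\cH\circ X)\cN$. After an integration by parts, the momentum equation and the two stress conditions become the single equation
\begin{equation}\label{lag}
\dt(mv)=\Div\big(A(F)\nabla v+\bP(m,F)\big)+\sigma\ka[X]\delta_\Sigma,\qquad (mv)(0)=\pi_0 .
\end{equation}
Here $X=X_0+\int_0^tv$, the symbol $\sigma$ means multiplication by $\sigma_\pm$ on $\Sigma_\pm$, and $\langle\pi_0,\phi\rangle=\langle\rho_0u_0,\phi\circ X_0^{-1}\rangle$.

\subsection{Critical spaces}

Fix $3<p<\infty$. Let $V_r=\{v\in W^{1,r}(\Omega)^3:v|_{\Sigma_b}=0\}$, with norm $\|\nabla v\|_{L^r}$, and let $V_r^-=(V_{r'})^*$. Define
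\begin{gather*}
\cA=B^{3/p}_{p,1}(\Omega_+)\times B^{3/p}_{p,1}(\Omega_-),\qquad
\cB=B^{2/p}_{p,1}(\Sigma),\qquad \cB^-=B^{2/p-1}_{p,1}(\Sigma),\\
\cW=\{v\in V_2:\nabla v\in\cA\},\qquad Y=(V_p^-,L^p)_{3/p,1},\qquad Z=(L^2,V_2)_{1/2,1},
\end{gather*}
with $\|v\|_\cW=\|\nabla v\|_\cA$. The space $Y$ is $B^{3/p-1}_{p,1}(\Omega)$, and $Z$ is $B^{1/2}_{2,1}(\Omega)$ with the no-slip condition built in. We only use their definitions by interpolation. These are the critical spaces for the scaling $(\rho,u,\eta)\mapsto(\rho,\lambda u,\lambda^{-1}\eta)(\lambda y,\lambda^2t)$, which preserves the balance of inertia and viscosity.

We call $X\in\mathrm{id}+\cW$ \emph{admissible} if it is bi-Lipschitz on $\bar\Omega$, $\det\nabla X>0$ on $\bar\Omega_\pm$, and $\cN_3>0$ on $\Sigma$. This is an open condition. For such $X$ the maps $X_*|_{\Sigma_\pm}$ are local diffeomorphisms of $\mathrm T^2$ homotopic to the identity, hence diffeomorphisms. So the surfaces $X(\Sigma_\pm)$ are graphs.

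A \emph{solution} of \eqref{lag} on $[0,T]$ is a function $v\in L^1(0,T;\cW)$ such that every $X(t)$ is admissible, $\sigma\ka[X]\in L^1(0,T;\cB)$, and the time-integrated form of \eqref{lag} holds in $V_p^-$ for almost every $t$. Bi-Lipschitz maps preserve $B^s_{p,1}$ for $0<s<1$. In Eulerian terms, a solution therefore has $\eta\in C([0,T];B^{1+2/p}_{p,1})$, $\rho\in L^\infty B^{3/p}_{p,1}$, $\nabla u\in L^1B^{3/p}_{p,1}$ and $\sigma\cH\in L^1B^{2/p}_{p,1}$.

\section{Main results and discussion}

\subsection{Previous work}

Jang, Tice and Wang \cite[Theorem 2.1]{JTW} proved local existence and uniqueness for \eqref{euler} with $u_0,\rho_0\in H^{4N}$, $\eta_0\in H^{4N+1/2}$, $\sqrt\sigma\eta_0\in H^{4N+1}$ and $N\ge3$. They assume that $\eta_0$ is small in $H^{4N-1/2}$, that $\rho_0$ is bounded below, that $2N$ compatibility conditions hold, and that $\sigma_\pm$ are both positive or both zero. Their Remark 2.3 leaves the mixed case open. Stability of the equilibrium is studied in \cite{JTW2}.

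Large data have been treated in other geometries at subcritical regularity. Tani \cite{Ta} considered two compressible fluids in H\"older spaces. With surface tension, Solonnikov and Tani \cite{ST} treated one fluid and Denisova \cite{De} two fluids, in Sobolev--Slobodetskii spaces. The $L_p$--$L_q$ theory for two fluids without surface tension is due to Kubo, Shibata and Soga \cite{KSS}, and Zhang \cite{Zh} studied the linearized one-fluid problem with surface tension. Zodji \cite{Zo} allows a $C^{1+a}$ interface and a piecewise H\"older density in the whole space, with an $H^1$ velocity and a compatibility condition, but without surface tension.

At critical regularity, the compressible equations were solved in Lagrangian coordinates by Danchin \cite{Da} in the whole space. For fixed domains see Danchin and Tolksdorf \cite{DT} and Kuo and Shibata \cite{KS}. Do and Khai \cite{DoK} recently allowed vacuum in the whole space, for the heat-conducting system with velocity in $B^{1/2}_{2,1}$. Free boundaries in critical spaces are treated in \cite{DHMT,OS,SW}, for incompressible or pressureless fluids without surface tension. We know of no earlier critical result for \eqref{euler}.

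\subsection{Local existence}

Throughout the paper $\bar\sigma>0$ is arbitrary and fixed.

\begin{thm}\label{main}
Let $3<p<\infty$. Suppose that $\eta_0\in B^{1+2/p}_{p,1}$, $\mathfrak d(\eta_0)>0$ and $0\le\rho_0\in B^{3/p}_{p,1}(\Omega_\pm(0))$. Assume one of the following.
\begin{itemize}
\item[(A)] $\inf\rho_0>0$, $P_\pm\in C^2(0,\infty)$, and the initial momentum satisfies $\pi_0\in Y$.
\item[(B)] $P_\pm$ and $\rho P_\pm'$ belong to $C^1([0,\infty))$, and $v_0:=u_0\circ X_0\in Z$.
\end{itemize}
Then there is $T>0$ such that, for every $(\sigma_+,\sigma_-)\in[0,\bar\sigma]^2$, the problem \eqref{lag} has exactly one solution on $[0,T]$. It satisfies
\begin{equation}\label{mainest}
\int_0^T\big(\|v\|_\cW+\|\dt(mv)\|_Y+\|\sigma\ka[X]\|_\cB\big)\,dt\le1 .
\end{equation}
The same $T$ works on a neighborhood of $(\eta_0,m,\pi_0)$ in $B^{1+2/p}_{p,1}\times\cA\times Y$ in case (A), and of $(\eta_0,m,v_0)$ in $B^{1+2/p}_{p,1}\times\{m\in\cA:m\ge0\}\times Z$ in case (B). On that neighborhood the triple
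\[
(v,\ mv,\ \sigma\ka[X])\in L^1\cW\times W^{1,1}Y\times L^1\cB
\]
depends continuously on the data and on $(\sigma_+,\sigma_-)\in[0,\bar\sigma]^2$.
\end{thm}

\begin{remark}
Case (B) covers $(\eta_0,\rho_0,u_0)\in H^{s+1/2}\times H^s\times H^{s-1}$ for every $s>3/2$, provided $u_0$ has no jump and vanishes at the bottom. In \cite{JTW} one has $s\ge12$. The density may vanish, even on the free surfaces, and all laws $P=\rho^a$ with $a\ge1$ are allowed. Case (A) covers $\eta_0\in C^{1+a}$, $0<\rho_0\in C^a$ and $u_0\in L^{3,1}$, for every $a>0$.
\end{remark}

The next result shows that continuous dependence fails as soon as the summability index is raised. In particular it fails for surfaces in $C^1\cap H^2$.

\begin{thm}\label{sharp}
Let $\sigma_+>0$ and $P_\pm\in C^2(0,\infty)$. There are trigonometric polynomials $\eta^n$ that tend to $0$ in $C^1$ and in $B^{1+2/p}_{p,r}$, for all $1\le p\le\infty$ and $r>1$, and times $t_n\to0$, with the following property. The solutions with $\eta_0=(\eta^n,0)$, $\rho_0=1$ and $u_0=0$ exist on a common interval, and $\inf_n\|\rho^n(t_n)-1\|_{L^\infty}>0$.
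\end{thm}

Finally we return to the class of \cite{JTW}. Here and below $\|\cdot\|_s$ is the $H^s$ norm, taken layer by layer or on $\Sigma$. The \emph{compatibility conditions} say that the formal time derivatives of order less than $2N$ of the last three lines of \eqref{euler} hold at $t=0$. They are the same in Lagrangian and flattened coordinates, since the two time derivatives differ by a vector field tangent to the boundaries.

\begin{thm}\label{high}
Let $N\ge3$, $M\ge1$ and $(\sigma_+,\sigma_-)\in[0,\bar\sigma]^2$, and let $P_\pm$ be smooth on $(0,\infty)$. Suppose that the compatibility conditions hold, that $\rho_0\ge1/M$ and $\mathfrak d(\eta_0)\ge1/M$, and that
\[
\|u_0\|_{4N}+\|\rho_0\|_{4N}+\|\eta_0\|_{4N+1/2}+\|\sqrt\sigma\eta_0\|_{4N+1}\le M .
\]
There are $T,C>0$, depending on the data only through $M$ and independent of $\sigma$, such that the solution exists on $[0,T]$ and $\Theta=\Theta[\eta(t)]$ is a diffeomorphism on each layer. The functions $\hat u=u\circ\Theta$ and $\hat\rho=\rho\circ\Theta$ satisfy $\frac12\inf\rho_0\le\hat\rho\le\frac32\sup\rho_0$ and
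\begin{multline*}
\sup_{t\le T}\Big(\sum_{j=0}^{2N}\|\dt^j\hat u\|_{4N-2j}+\|\hat\rho\|_{4N}+\|\eta\|_{4N+1/2}+\|\sqrt\sigma\eta\|_{4N+1}
+\sum_{j=1}^{2N}\big(\|\dt^j\hat\rho\|_{4N-2j+1}+\|\dt^j\eta\|_{4N-2j+3/2}\big)\Big)\\
+\int_0^T\Big(\sum_{j=0}^{2N}\|\dt^j\hat u\|^2_{4N-2j+1}+\|\hat\rho\det\nabla\Theta\,\dt^{2N+1}\hat u\|^2_{V_2^-}+\|\sigma\eta\|^2_{4N+3/2}\\
+\sum_{j=2}^{2N+1}\big(\|\dt^j\hat\rho\|^2_{4N-2j+2}+\|\dt^j\eta\|^2_{4N-2j+5/2}\big)\Big)dt\le C .
\end{multline*}
If $v'$ is the solution with the same data and any other coefficients $\sigma'\in[0,\bar\sigma]^2$, then $\|v'-v\|_{L^1(0,T;\cW)}\le C|\sigma'-\sigma|$.
\end{thm}

\begin{remark}
These norms dominate those in \cite[Theorem 2.1]{JTW}, and the mixed case of their Remark 2.3 is included. For small $\eta_0$ the proof applies equally to their flattening map. Unlike \cite{JTW}, we do not show that $C$ is a polynomial in the norm of the data.
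\end{remark}

The proof is a contraction argument in Lagrangian coordinates, as in \cite{Da}. Two points need new arguments.

{\bf The curvature as an unknown.}
Surface tension smooths only the normal component of $X$. We make the curvature vector $\ka$ an independent unknown, and add to its evolution equation a term that vanishes when $\ka$ is normal to the surface. This is in the spirit of constraint damping \cite{BFHR}. The result is a parabolic system of order one for $\ka$, with estimates uniform in $\sigma$, and the force $\sigma\ka$ is linear in the unknowns.

{\bf Inertia.}
The density is in general not a multiplier on $Y$, and it may vanish. We therefore never differentiate it or divide by it in a Besov space. We estimate $\dt(mv)$ through a norm $\bL$ that measures only the time regularity of the stress, and then recover spatial regularity from the elliptic equation at fixed time. In $\bL$ the capillary force is small on short intervals, so inertia and surface tension decouple.

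\subsection{Definitions and terminology}

{\bf Norms.}
Time intervals $I$ have length at most $1$. We write $L^rE=L^r(I;E)$ and $\|G\|_{W^{1,1}E}=\|G\|_{L^\infty E}+\|\dt G\|_{L^1E}$. Implicit constants do not depend on $I$ or on $\sigma\in[0,\bar\sigma]^2$, except in Section \ref{secsharp}, where $\sigma$ is fixed. Peetre's functional is $K(t,\cdot\,;E_0,E_1)$.

We use the following standard facts; see \cite{Tr} for traces and interpolation. The spaces $\cA$ and $\cB$ are algebras of functions that are uniformly continuous on each layer or surface. Functions of class $C^1$ act continuously on them by composition, and one-sided traces map $\cA$ into $\cB$. With $1/p_*=1/p+1/3$ we have $L^{p_*}\subset V_p^-$, and hence
\begin{equation}\label{lorentz}
Z\subset(L^2,L^6)_{1/2,1}=L^{3,1}=(L^{p_*},L^p)_{3/p,1}\subset Y .
\end{equation}

{\bf Exponents.}
In case (A) put $q=p$ and $\|\pi_0\|_\cI=\|\pi_0\|_Y$. In case (B), where $\pi_0=mv_0$, put $q=2$ and $\|\pi_0\|_\cI=\|v_0\|_Z$. Fix
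\[
\alpha=\tfrac3{2q},\qquad 0<2\delta<\min\{\tfrac1p,1-\tfrac3p\},\qquad\gamma=\tfrac12-2\delta .
\]
Let $d$ be the distance to $\Sigma$ and let $L^2_\gamma=\{G:d^\gamma G\in L^2(\Omega)\}$. By H\"older's inequality, $L^2_\gamma\subset L^{r_0}$ for some $r_0>1$.

{\bf Surface forces.}
Set $\cE\ka=-\sum_\pm1_{\{x_3<z_\pm\}}\nabla\psi_\pm$, where $\psi_\pm=|D|^{-1}e^{(x_3-z_\pm)|D|}\ka_\pm$, and the zero mode of $\psi_\pm$ is $x_3$ times the mean of $\ka_\pm$. Then $\Div\cE\ka=\ka\delta_\Sigma$. As a Poisson extension, $\cE$ maps $\cB\to\cA$ and $H^{s-1/2}\to H^s$ for $s\ge0$. By Parseval's identity it maps $H^{-1/2-\gamma}$, which contains $\cB^-$, into $L^2_\gamma$.

{\bf Time regularity.}
For $0<\theta<1$ let $\mathfrak A^\theta(I;E)$ consist of the sums $G=\sum_i1_{I_i}(t)G_i$, with intervals $I_i\subset I$ and $G_i\in E$, normed by $\inf\sum_i|I_i|^\theta\|G_i\|_E$. It is a Banach space embedded in $L^1E$. This is de Souza's atomic description \cite{dS} of $B^{1-\theta}_{1,1}$. Put
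\[
\bL=\mathfrak A^{1-\alpha}(I;L^q)+\mathfrak A^\delta(I;L^2_\gamma),\qquad \bG=L^1\cA\cap\bL .
\]
On $I'=(t_1,t_2)\subset I$ we can write $1_{I'}G=1_{I'}G(t_1)+\int_{I'}1_{(s,t_2)}\dt G(s)\,ds$, a Bochner integral in $\mathfrak A^\theta$. Thus
\begin{equation}\label{atom}
\|1_{I'}G\|_{\mathfrak A^\theta(I;E)}\le|I'|^\theta\|G\|_{W^{1,1}(I';E)} .
\end{equation}
Applying this to each atom, or to the whole interval, gives
\begin{equation}\label{timeest}
\|aG\|_\bG\ls\|a\|_{W^{1,1}\cA}\|G\|_\bG,\qquad
\|G\|_\bL\le|I|^\delta\|G\|_{W^{1,1}L^2_\gamma},\qquad
\|\cE\sigma\ka\|_\bL\ls|I|^\delta\|\ka\|_{W^{1,1}\cB^-}.
\end{equation}
By dominated convergence, the norm in $\bG(I')$ of a fixed $G\in\bG(I)$ tends to $0$ as $|I'|\to0$.

\section{The two-phase Lam\'e problem}

Fix an admissible map $X^\circ$, and put $F^\circ=\nabla X^\circ$ and $\cL v=-\Div(A(F^\circ)\nabla v)$. The tensor $A(F^\circ)$ is symmetric. The elliptic theory of $\cL$ is given in Appendix \ref{app}. In this section we solve
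\begin{equation}\label{lame}
\dt(mv)+\cL v=\Div G\quad\text{on }I=(0,T),\qquad (mv)(0)=\pi_0 .
\end{equation}
We only assume that $0\le m\in L^\infty$, with $\inf m>0$ in case (A). Constants depend on $m$ only through these bounds.

\subsection{Uniqueness}

\begin{lem}\label{unique}
Let $A\in W^{1,1}L^\infty$ be symmetric and uniformly coercive on $V_2$. If $v\in L^1V_2$ and $mv(t)=\int_0^t\Div(A\nabla v)$ for almost every $t$, then $v=0$.
\end{lem}

\begin{proof}
Put $z=\int_0^tv$ and $B=\int_0^t\dt A\,\nabla z$. Then $m\dt z=\Div(A\nabla z-B)$. Testing with $\dt z$ gives
\[
\frac d{dt}\int_\Omega\big(\tfrac12A\nabla z-B\big):\nabla z\le-\frac12\int_\Omega\dt A\,\nabla z:\nabla z .
\]
Hence $\|z\|^2_{L^\infty(0,t;V_2)}\ls\|\dt A\|_{L^1(0,t;L^\infty)}\|z\|^2_{L^\infty(0,t;V_2)}$. So $z=0$ on a short interval, and we repeat the argument.
\end{proof}

\subsection{Resolvent estimates}

\begin{lem}\label{resolvent}
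Let $|\lambda|\ge1$, $|\arg\lambda|\le3\pi/4$ and $r=|\lambda|^{-1/2}$. Then $R(\lambda)=(\lambda m+\cL)^{-1}:V_q^-\to V_q$ exists, and $v=R(\lambda)(\Div G+\sqrt mf)$ satisfies
\[
\|\nabla v\|_{L^q}+r^{-1}\|\sqrt m\,v\|_{L^q}\ls\|G\|_{L^q}+r\|f\|_{L^q}.
\]
\end{lem}

\begin{proof}
For the exponent $2$ this is the Lax--Milgram theorem, since
\[
\big|\lambda\|\sqrt mv\|_0^2+\langle\cL v,\bar v\rangle\big|\gtrsim|\lambda|\|\sqrt mv\|_0^2+\|\nabla v\|_0^2 .
\]
This settles case (B). In case (A) we may replace $\sqrt mf$ by $f$, and by interpolation it suffices to treat exponents $s\ge6$. Write
\[
[v]_a=r^{-3/a}(\|\nabla v\|_{L^a}+r^{-1}\|v\|_{L^a}),\qquad [G,f]_a=r^{-3/a}(\|G\|_{L^a}+r\|f\|_{L^a}).
\]
Let $1/s_*=1/s+1/3$, so that $2\le s_*<3$. Proposition \ref{elliptic} gives $\|\nabla v\|_{L^s}\ls\|G\|_{L^s}+\|f\|_{L^{s_*}}+r^{-2}\|v\|_{L^{s_*}}$. The Sobolev inequalities at scale $r$ give $r^{-1-3/s_*}\|v\|_{L^{s_*}}\ls[v]_2$ and $[v]_s\ls r^{-3/s}\|\nabla v\|_{L^s}+[v]_2$. Therefore
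\begin{equation}\label{twos}
[v]_2+[v]_s\ls[G,f]_2+[G,f]_s .
\end{equation}

We remove the $L^2$ term with Davies' exponential weights \cite{Dav}. Let $w=\exp(-\ep\,\mathrm{dist}(x,x_0)/r)$. Then $wv$ solves the same problem with data
\[
wG-A(F^\circ)(v\otimes\nabla w)\qquad\text{and}\qquad wf-(A(F^\circ)\nabla v+G)\nabla w .
\]
For a small fixed $\ep$ the terms containing $v$ are absorbed in \eqref{twos}. H\"older's inequality then yields
\[
\|w\nabla v\|_{L^s}+r^{-1}\|wv\|_{L^s}\ls\|w^{1/2}(|G|+r|f|)\|_{L^s}.
\]
Raise this to the power $s$ and integrate over $x_0\in\Omega$. Both $\int w^s\,dx_0$ and $\int w^{s/2}\,dx_0$ are comparable to $r^3$, so the claim follows.
\end{proof}

\subsection{Existence}

\begin{prop}\label{lameprop}
For $G\in\bG$ and $\|\pi_0\|_\cI<\infty$, the problem \eqref{lame} has a unique solution $v\in L^1V_2$. It satisfies
\begin{align}
\|\nabla v\|_\bL+\|\dt(mv)\|_{L^1Y}&\ls\|\pi_0\|_\cI+\|G\|_\bL,\label{low}\\
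\|\nabla v\|_\bG&\ls\|\pi_0\|_\cI+\|G\|_\bG.\label{full}
\end{align}
For fixed $G$, the pair $(\nabla v,mv)\in\bG\times W^{1,1}Y$ is a continuous function of $(m,\pi_0)\in L^\infty\times Y$ in case (A), and of $(m,v_0)\in L^\infty\times Z$ in case (B).
\end{prop}

\begin{proof}
Step 1 -- The response to a constant force.

For $0<t\le1$ let $U(t)=\frac1{2\pi i}\int e^{\lambda t}R(\lambda)\frac{d\lambda}\lambda$, integrated upward along the boundary of $\{|\lambda|\ge1/t,\ |\arg\lambda|\le3\pi/4\}$. Both $mU'+\cL U$ and $U'm+U\cL$ are the identity. By Lemma \ref{resolvent}, the function $w=U(t)(\Div G_0+\sqrt mf)$ satisfies
\begin{equation}\label{Uest}
\|\nabla\dt^jw\|_{L^q}+t^{-1/2}\|\sqrt m\,\dt^jw\|_{L^q}\le C_jt^{-j}(\|G_0\|_{L^q}+\sqrt t\|f\|_{L^q})\qquad(j\ge0).
\end{equation}
Say that $w$ has \emph{size} $\omega(t)$ if
\[
\|\nabla\dt^jw(t)\|_{L^q}+t^\alpha\|m\dt^{j+1}w(t)\|_Y\ls t^{-j}\omega(t)\qquad(j=0,1,2).
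\]
We claim that $U(t)\Div G_0$ has size $\|G_0\|_{L^q}$, and that $U'(t)\pi_0$ has size
\begin{equation}\label{size}
t^{-1}K(\sqrt t,\pi_0;V_p^-,L^p)\ \text{ in case (A)},\qquad t^{-1/2}K(\sqrt t,v_0;L^2,V_2)\ \text{ in case (B)}.
\end{equation}
To see this, split the datum according to the $K$-functional. For the part $z\in V_2$ in case (B), use $U'mz=z-U\cL z$. In every case \eqref{Uest} gives $\|\nabla\dt^jw\|_{L^q}\ls t^{-j}\omega$ and $\|m\dt^{j+1}w\|_{L^q}\ls t^{-j-1/2}\omega$ for all $j\ge0$. In case (A) the equation for $w$ also gives $\|m\dt^{j+1}w\|_{V_p^-}\ls t^{-j}\omega$, and we interpolate. In case (B) we have $\|m\dt^{j+1}w\|_{L^6}\ls\|\nabla\dt^{j+1}w\|_0\ls t^{-j-1}\omega$, and we use \eqref{lorentz}. This proves the claim.

Step 2 -- The initial data.

For the sizes \eqref{size} we have $\int_0^1t^{-\alpha}\omega\,dt\ls\|\pi_0\|_\cI$, by the definitions of $Y$ and $Z$. Using \eqref{atom} on dyadic intervals, we obtain \eqref{low} for $w=U'(t)\pi_0$, which solves the homogeneous equation. If $\pi_0=mz$ with $z\in\cW$, then $mw=mz-mU\cL z\to\pi_0$ in $L^q$ as $t\to0$. Such data are dense, so $(mw)(0)=\pi_0$ in general.

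Step 3 -- Atoms.

Let $\pi_0=0$ and $G=1_{(s,s+\tau)}G_0$. By translation we take $s=0$. We extend all functions by zero to negative times.

If $G_0\in L^q$, put $w=U(t)\Div G_0$ and $v=w(t)-w(t-\tau)$. Then $w$ has size $t^{\theta+\alpha-1}\|G_0\|_{L^q}$ with $\theta=1-\alpha$.

If $G_0\in L^2_\gamma$, put $z=\cL^{-1}\Div G_0$. Proposition \ref{elliptic} gives $\|\nabla z\|_{L^2_\gamma}\ls\|G_0\|_{L^2_\gamma}$. Reflect $z$ evenly in $\Sigma_+$ and oddly in $\Sigma_b$, which makes it periodic in $x_3$. Since $\gamma<1/2$, Hardy's inequality $\|d^{-\gamma}\phi\|_0\ls\|\phi\|_{H^\gamma}$ and duality show that $z\in H^{1-\gamma}=H^{1/2+2\delta}$. Truncating the Fourier series gives $z\in(L^2,V_2)_{1/2+2\delta,\infty}$. By Sobolev embedding, also
\[
mz\in L^{3/(1-2\delta)}\subset(L^{p_*},L^p)_{3/p+2\delta,\infty}.
\]
So in both cases \eqref{size} shows that $w=U'(t)mz$ has size $t^{\theta+\alpha-1}\|G_0\|_{L^2_\gamma}$ with $\theta=\delta$. Put $v=1_{(0,\tau)}z-w(t)+w(t-\tau)$. The gradient of the first term is itself an atom of the required norm.

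For both kinds of atom, $mv$ is continuous at $t=0$ and at $t=\tau$, by \eqref{Uest} and Step 2. Hence $v$ solves \eqref{lame}. It remains to estimate $W=w(t)-w(t-\tau)$, and we normalize $G_0$ to have norm one. On $(0,2\tau)$ we treat the two terms separately as in Step 2. Each contributes $\ls\int_0^{2\tau}t^{\theta-1}dt$ to the left side of \eqref{low}. For $t>2\tau$ the mean value theorem gives
\[
\|\nabla W\|_{L^q}+t\|\nabla\dt W\|_{L^q}+t^\alpha\|m\dt W\|_Y\ls\tau t^{\theta+\alpha-2},
\]
which contributes $\ls\tau\int_\tau^\infty t^{\theta-2}dt$. The total is $O(\tau^\theta)$, as required.

Step 4 -- Conclusion.

Summing over atoms gives a solution in $L^1V_{r_0}$ that satisfies \eqref{low}. Since $v=\cL^{-1}(\Div G-\dt(mv))$, Proposition \ref{elliptic} gives \eqref{full}. Uniqueness is Lemma \ref{unique}.

For continuity, the uniform estimates reduce the matter to one fixed datum or one fixed atom, with $m_i\to m$ in $L^\infty$. The resolvent identity gives $R_i(\lambda)\to R(\lambda)$ in norm. So the functions $w$ above and their time derivatives converge in $V_q\subset Y$, locally uniformly on $(0,1]$. Their sizes do not depend on $i$. Dominated convergence now gives convergence in the norms on the left of \eqref{low}, and the elliptic equation gives convergence in $L^1\cW$.
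\end{proof}

\section{The curvature equation}

\subsection{An equivalent formulation}

For admissible $X$ define
\[
\cD[X]v=\dv_*(\Phi'(\nabla_*X)\nabla_*v),\qquad \Pi[X]\ka=\ka-\ka_3\nu .
\]
The operators $\cD[X]:\cW\to\cB^-$ and $\Pi[X]:\cB\to\cB$ are locally Lipschitz in $X$. With $\jD=(1+|D|^2)^{1/2}$, consider the equation
\begin{equation}\label{kappa}
\dt\ka=\cF[X](v,\ka):=\cD[X]v-\jD\Pi[X]\sigma\ka .
\end{equation}

\begin{lem}\label{constraint}
Let $v\in L^1\cW$ and let $X=X_0+\int_0^tv$ be admissible at all times. If $\sigma\ka[X]\in L^1\cB$, then $\ka[X]$ solves \eqref{kappa}. Conversely, if $\ka\in W^{1,1}\cB^-$ solves \eqref{kappa}, with $\sigma\ka\in L^1\cB$ and $\ka(0)=\ka[X_0]$, then $\ka=\ka[X]$.
\end{lem}

\begin{proof}
By the chain rule $\dt\ka[X]=\cD[X]v$. This settles both claims on a surface where $\sigma=0$.

On a surface where $\sigma>0$ we use the following fact: if $\ka_3[X]\in L^2$, then $\ka[X]=\ka_3[X]\nu$. Indeed, $-\ka[X]$ is the first variation of area, which is invariant under $C^1$ changes of parameter. So we may assume that $X$ is the graph parametrization of some $\eta\in C^1$. Then $\ka_3[X]=\cH\in L^2$ is a uniformly elliptic equation for $\eta$, and difference quotients give $\eta\in H^2$. The identity $\ka[X]=\cH\nu$ now follows from the chain rule, as it does for smooth $\eta$.

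The first claim follows at once. For the second, put $\chi=\ka-\ka[X]$, so that $\dt\chi=-\jD\Pi[X]\sigma\ka$ and $\chi(0)=0$. The third component of the right side is zero, so $\chi_3=0$. Thus $\ka_3[X]=\ka_3\in\cB$ for almost every $t$, and the fact above gives $\Pi[X]\ka=\chi$. Hence $\dt\chi+\sigma\jD\chi=0$, and so $\chi=0$.
\end{proof}

\subsection{Estimates uniform in the surface tension}

If we neglect inertia and freeze the coefficients at $X^\circ$, then \eqref{kappa} becomes $\dt\ka+\Lambda\sigma\ka=0$, where
\[
\Lambda\ka=-\cD[X^\circ]\cL^{-1}(\ka\delta_\Sigma)+\jD\Pi[X^\circ]\ka .
\]
For $0\le\vartheta\le1$ put $\Lambda^\vartheta=\vartheta\Lambda+(1-\vartheta)\jD$.

\begin{prop}\label{surface}
Let $h=\dt\ka+\Lambda^\vartheta\sigma\ka$ on $(0,T)$. If $T$ is small, independently of $\sigma$ and $\vartheta$, then
\begin{equation}\label{surf1}
\|\ka\|_{W^{1,1}\cB^-}+\|\sigma\ka\|_{L^1\cB}\ls\|\ka(0)\|_{\cB^-}+\|h\|_{L^1\cB^-}
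\end{equation}
whenever the left side is finite. If $k=4N$, $X^\circ\in H^{k+1}$ and $\ka(0)=0$, then in the same sense
\begin{equation}\label{surf2}
\|\dt\ka\|_{L^2H^{k-3/2}}+\|\sigma\ka\|_{L^2H^{k-1/2}}\ls\|h\|_{L^2H^{k-3/2}} .
\end{equation}
The latter is uniform for $X^\circ$ in a compact set of admissible maps that is bounded in $H^{k+1}$.
\end{prop}

\begin{proof}
Step 1 -- The symbol.

Let $X^*$ be a piecewise smooth admissible map close to $X^\circ$ (see Remark \ref{dense}), and let $\cL_*,\Lambda_*$ be its operators. We write $C_0,c_0$ for constants independent of $X^*$, and $C_*$ for constants that may depend on it.

Recall the following classical fact \cite[Chapter 11]{Gr}. For a smooth strongly elliptic second-order system whose Dirichlet problem is uniquely solvable, the Dirichlet-to-Neumann map is a classical pseudodifferential operator of order one. Its principal symbol is the Dirichlet-to-Neumann map of the half-line problem with frozen coefficients.

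The map $\ka\mapsto\cL_*^{-1}(\ka\delta_\Sigma)|_\Sigma$ is the inverse of the sum of these operators for the two layers. This sum is symmetric and coercive on $H^{1/2}(\Sigma)$. So its principal symbol $S(x,\xi)$ is Hermitian, and $S\ge c_0|\xi|$.

Let $\mathsf g$ be the metric induced on $\Sigma$. Since $\ka[X]=|\cN|\mathsf g^{ij}(\p_i\p_jX\cdot\n)\n$, the principal symbol of $\cD[X^*]$ is $-|\cN||\xi|_{\mathsf g}^2\,\n\otimes\n$. Hence that of $\Lambda_*$ is
\[
a^1(x,\xi)=|\cN||\xi|^2_{\mathsf g}(\n\otimes\n)S^{-1}+|\xi|\Pi[X^*].
\]
The matrix $a^1-|\xi|\mathbb I$ has range in $\mathbb C\n$, and $a^1\n=|\cN||\xi|_{\mathsf g}^2(\n\cdot S^{-1}\n)\n$. So the eigenvalues of $a=\vartheta a^1+(1-\vartheta)|\xi|\mathbb I$ are real and at least $2c_0|\xi|$, after decreasing $c_0$. Moreover $a$ is homogeneous in $\xi$, and it is a smooth function of $\xi\ne0$ and of the one-sided values of $\nabla X^*(x)$. These values stay in a fixed compact set. Consequently
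\begin{equation}\label{symbol}
|\p_\xi^\beta e^{-ta(x,\xi)}|\le C_0|\xi|^{-|\beta|}e^{-c_0t|\xi|}\qquad(|\beta|\le3,\ t\ge0).
\end{equation}

Step 2 -- A parametrix.

Cut off $a$ near $\xi=0$ and put $Q(t)=\Op(e^{-t\sigma a})$ on each of $\Sigma_\pm$. By the symbolic calculus, the operators $Q(t)$ and $\mathcal R(t)=\Op(e^{-t\sigma a}a)-Q(t)\Lambda_*^\vartheta$ lie in a bounded subset of $\Op S^0_{1,0}$. Let $h_*=\dt\ka+\Lambda_*^\vartheta\sigma\ka$. Differentiating $Q(t-t')\ka(t')$ in $t'$ gives
\[
\ka(t)=Q(t)\ka(0)+\int_0^tQ(t-t')h_*(t')\,dt'+\int_0^t\mathcal R(t-t')\sigma\ka(t')\,dt' .
\]
Let $\Delta_j$ be the Littlewood--Paley blocks. By \eqref{symbol}, the kernel of $Q(t)$ localized to frequency $2^j$ is dominated by the periodization of $C_0e^{-c_0\sigma2^jt}2^{2j}(1+2^j|x-y|)^{-3}$. Therefore
\[
\|\Delta_jQ(t)f\|_{L^p}\le C_0e^{-c_0\sigma2^jt}\|\Delta_jf\|_{L^p}+\|[\Delta_j,Q(t)]f\|_{L^p}.
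\]
The calculus also gives $\|[\Delta_j,Q(t)]\Delta_i\|_{L^p\to L^p}\le C_*2^{-j-L|i-j|}$ for any fixed $L$. Now $\int_0^\infty\sigma2^je^{-c_0\sigma2^jt}dt\le1/c_0$. Young's inequality in time and summation in $j$ yield
\[
\|\sigma\ka\|_{L^1\cB}\le(C_0+C_*T)\big(\|\ka(0)\|_{\cB^-}+\|h_*\|_{L^1\cB^-}\big)+C_*T\|\sigma\ka\|_{L^1\cB}.
\]
If $\ka(0)=0$, square summation gives the same inequality with $L^2H^{k-1/2}$ and $L^2H^{k-3/2}$ in place of $L^1\cB$ and $L^1\cB^-$.

Step 3 -- Rough coefficients.

We have $h_*=h+\vartheta(\Lambda_*-\Lambda)\sigma\ka$. By Proposition \ref{elliptic} and the resolvent identity, $\|\Lambda_*-\Lambda\|_{\cB\to\cB^-}\le C_0\|X^*-X^\circ\|_\cW$. We first choose $X^*$ close to $X^\circ$ and then $T$ small. This bounds $\sigma\ka$, and the equation bounds $\dt\ka$. So \eqref{surf1} holds.

For \eqref{surf2}, use the product estimate $\|f_1f_2\|_s\ls\|f_1\|_{s-1}\|f_2\|_s+\|f_1\|_s\|f_2\|_{s-1}$, for $s=k$ and $s=k-\frac12$, together with Proposition \ref{elliptic}. This gives
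\[
\|(\Lambda_*-\Lambda)f\|_{k-3/2}\le C\|X^*-X^\circ\|_k\|f\|_{k-1/2}+C\|f\|_{k-3/2},
\]
with $C$ uniform while both maps stay bounded in $H^{k+1}$. The last term is absorbed because $\|\ka\|_{L^2H^{k-3/2}}\le T\|\dt\ka\|_{L^2H^{k-3/2}}$. The set in the statement is compact in $H^k$, so finitely many $X^*$ suffice.
\end{proof}

\section{The Lam\'e problem with surface tension}

Given a path $X(t)$ with $F=\nabla X$, consider the linear problem
\begin{equation}\label{linear}
\begin{cases}
\dt(mv)=\Div(A(F)\nabla v+\cE\sigma\ka+G),&(mv)(0)=\pi_0,\\
\dt\ka=\cF[X](v,\ka)+h,&\ka(0)=\ka_0,
\end{cases}
\end{equation}
on $I=(0,T)$. We measure solutions by
\[
\|(v,\ka)\|_I=\|\nabla v\|_\bG+\|\dt(mv)\|_{L^1Y}+\|\dt\ka\|_{L^1\cB^-}+\|\sigma\ka\|_{L^1\cB}.
\]
For paths $X_1,X_2$ close to $X^\circ$ in $W^{1,1}\cW$, \eqref{timeest} gives
\begin{equation}\label{lip}
\|(A(F_1)-A(F_2))\nabla v\|_\bG+\|(\cF[X_1]-\cF[X_2])(v,\ka)\|_{L^1\cB^-}\ls\|X_1-X_2\|_{W^{1,1}\cW}\|(v,\ka)\|_I .
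\end{equation}

\begin{thm}\label{linthm}
There are $T_0,\ep_1>0$, depending on $X^\circ$ and the bounds on $m$ but not on $\sigma$, with the following property. If $T\le T_0$ and $\|X-X^\circ\|_{W^{1,1}\cW}\le\ep_1$, then \eqref{linear} has a unique solution of finite norm, and
\begin{equation}\label{linest}
\|(v,\ka)\|_I\ls\|\pi_0\|_\cI+\|\ka_0\|_{\cB^-}+\|G\|_\bG+\|h\|_{L^1\cB^-}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{lip} and a Neumann series, we may take $X=X^\circ$. Proposition \ref{lameprop} expresses $v$ as a continuous affine function of $\ka$, on the Banach space of $\ka\in W^{1,1}\cB^-$ with $\sigma\ka\in L^1\cB$. We embed the remaining equation in the family
\begin{equation}\label{family}
\dt\ka=\vartheta\cF[X^\circ](v,\ka)-(1-\vartheta)\jD\sigma\ka+h,\qquad0\le\vartheta\le1 .
\end{equation}
Since $v=\cL^{-1}(\sigma\ka\delta_\Sigma+\Div G-\dt(mv))$, this is the same as
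\begin{equation}\label{reduced}
\dt\ka+\Lambda^\vartheta\sigma\ka=h+\vartheta\cD[X^\circ]\cL^{-1}(\Div G-\dt(mv)).
\end{equation}
Let $\mathfrak D$ be the right side of \eqref{linest}. By \eqref{surf1}, then \eqref{low} and \eqref{timeest},
\[
\|\ka\|_{W^{1,1}\cB^-}+\|\sigma\ka\|_{L^1\cB}\ls\mathfrak D+\|\dt(mv)\|_{L^1Y}\ls\mathfrak D+T^\delta\|\ka\|_{W^{1,1}\cB^-}.
\]
For small $T$ we absorb the last term. Then \eqref{full} gives \eqref{linest}, uniformly in $\vartheta$. For $\vartheta=0$ the equation is solved by Fourier series and density. The method of continuity gives solvability for $\vartheta=1$.
\end{proof}

\section{Local well-posedness at critical regularity}

\begin{proof}[Proof of Theorem \ref{main}]
Step 1 -- Existence.

Let $X^\circ$ be the map $X_0$ of the given data. We treat all nearby data at once. The hypotheses on $P$ say that the pressure part of $\bP$ and its $F$-derivative are $C^1$ functions of $(m,F)$. The operator $m\mapsto\int_{x_3}^\ell m$ is bounded on $\cA$ by interpolation. So for paths near $X^\circ$, \eqref{timeest} gives
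\begin{equation}\label{press}
\|\bP(m,F_1)\|_\bG\ls T^\delta,\qquad\|\bP(m,F_1)-\bP(m,F_2)\|_\bG\ls T^\delta\|X_1-X_2\|_{W^{1,1}\cW}.
\end{equation}
It also shows that $\bP(m,F_1)\in\bG$ is continuous in $m\in\cA$.

Let $3\ep\le\min\{\ep_1,1\}$ and $\|X_0-X^\circ\|_\cW\le\ep$. Given $\bar v$ with $\|\bar v\|_{L^1\cW}\le\ep$, let $(v,\ka)$ solve \eqref{linear} with
\[
X=X_0+\int_0^t\bar v,\qquad G=\bP(m,F),\qquad h=0,\qquad\ka_0=\ka[X_0].
\]
Let $v^\flat\in\cW$ and $\ka^\flat\in\cB$ be independent of time. Applying \eqref{linest} to $(v-v^\flat,\ka-\ka^\flat)$ gives
\begin{equation}\label{small}
\|(v,\ka)\|_I\ls\|\pi_0-mv^\flat\|_\cI+\|\ka[X_0]-\ka^\flat\|_{\cB^-}+T^\delta(1+\|v^\flat\|_\cW+\|\ka^\flat\|_\cB).
\end{equation}
By density we can choose $v^\flat$ and $\ka^\flat$, then the neighborhood of the data, and then $T$, so that $\|(v,\ka)\|_I\le\ep$. By \eqref{lip}, \eqref{linest} and \eqref{press}, the map $\bar v\mapsto v$ has Lipschitz constant $O(\ep+T^\delta)$ in $L^1\cW$. It is therefore a contraction if $\ep$ and $T$ are small. At the fixed point, Lemma \ref{constraint} gives $\ka=\ka[X]$. So $v$ solves \eqref{lag} and satisfies \eqref{mainest}.

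Step 2 -- Uniqueness.

Let $v_1,v_2$ be solutions with the same data that agree on $(0,t_0)$, where $0\le t_0<T$. It suffices to show that they agree slightly beyond $t_0$. Put $X^\circ=X_1(t_0)$ and $\ka_i=\ka[X_i]$. If $t_0=0$, let $t_1=0$. Otherwise choose $t_1<t_0$ close to $t_0$ at which the momentum equals $mv_1(t_1)$, with $v_1(t_1)\in\cW$. Choose $t_2>t_0$ close to $t_0$. On $I=(t_1,t_2)$ both paths are then as close to $X^\circ$ in $W^{1,1}\cW$ as we please.

We first show that $\|(v_i,\ka_i)\|_I$ is finite. By \eqref{timeest} and \eqref{press}, $G_i=\bP(m,F_i)+\cE\sigma\ka_i$ lies in $\bG(I)$. Proposition \ref{lameprop} and a Neumann series give a solution of $\dt(mw)=\Div(A(F_i)\nabla w+G_i)$ that has the same momentum as $v_i$ at $t_1$, with $\nabla w\in\bG$ and $mw\in W^{1,1}Y$. By Lemma \ref{unique}, $w=v_i$.

It follows that $\|(v_i,\ka_i)\|_{I'}\to0$ as $\tau\to0$, where $I'=(t_0,t_0+\tau)$. By Lemma \ref{constraint}, the difference of the two pairs solves \eqref{linear} on $I'$ with path $X_1$ and zero data. So \eqref{lip}, \eqref{linest} and \eqref{press} give
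\[
\|v_1-v_2\|_{L^1(I';\cW)}\ls\big(\|(v_2,\ka_2)\|_{I'}+\tau^\delta\big)\|v_1-v_2\|_{L^1(I';\cW)} .
\]
Hence $v_1=v_2$ on $I'$ for small $\tau$.

Step 3 -- Continuous dependence.

Return to the setting of Step 1. Take a convergent sequence of data and coefficients $\sigma_i\to\sigma$, with solutions $(v_i,\ka_i)$. Let $(v,\ka)$ be the solution for the limit. Let $\tilde v_i$ solve \eqref{lame} with the $i$-th mass and momentum and with the fixed stress
\[
G=(A(F)-A(F^\circ))\nabla v+\bP(m,F)+\cE\sigma\ka .
\]
By Proposition \ref{lameprop}, $\nabla\tilde v_i\to\nabla v$ in $\bG$ and $m_i\tilde v_i\to mv$ in $W^{1,1}Y$.

Let $\tilde\ka$ be a spatial mollification of $\ka$. The pair $(v_i-\tilde v_i,\ka_i-\tilde\ka)$ solves \eqref{linear} with $m_i$, $\sigma_i$, $X_i$ and zero initial momentum. We estimate its forcing terms by \eqref{lip} and \eqref{press}. As $i\to\infty$, this gives
\[
\|(v_i-\tilde v_i,\ka_i-\tilde\ka)\|_I\ls(\ep+T^\delta)\|v_i-v\|_{L^1\cW}+\|\tilde\ka-\ka\|_{W^{1,1}\cB^-}+\|\sigma_i\tilde\ka-\sigma\ka\|_{L^1\cB}+o(1).
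\]
The first term on the right is absorbed. Now let $i\to\infty$, and then remove the mollification. This proves the continuity statement.

We record one more consequence. If only $\sigma$ is changed, to $\sigma'$, and if $\ka\in L^1\cB$, then we may take $\tilde v_i=v$ and $\tilde\ka=\ka$. The same estimate gives
\begin{equation}\label{rate}
\|v'-v\|_{L^1\cW}\ls|\sigma'-\sigma|\,\|\ka\|_{L^1\cB}.\qedhere
\end{equation}
\end{proof}

\section{Failure of continuity in larger spaces}\label{secsharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $0\le\varphi\in C_c^\infty(\{1<|\xi|<2\})$ be even and nonzero. Summing over the dual lattice, put
\[
\psi_j(x)=2^{-3j}\sum_\xi\varphi(2^{-j}\xi)e^{i\xi\cdot x},\qquad\zeta_n=\frac1n\sum_{j=n+1}^{2n}\psi_j .
\]
Then $\|\zeta_n\|_{B^{1+2/p}_{p,r}}\ls n^{1/r-1}$. Also $|\nabla\psi_j(x)|\ls\min\{2^j|x|,(2^j|x|)^{-1}\}$, so $\|\zeta_n\|_{C^1}\ls1/n$. On the other hand, $(|D|\zeta_n)(0)\ge c>0$ for large $n$.

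Take $\eta^n=\ep\zeta_n$, with $\ep$ small and independent of $n$. These data lie in the neighborhood of the flat data given by Theorem \ref{main}, with $X^\circ=\mathrm{id}$. Work on $(0,T)$ with $T=2^{-n/2}$, and let $n$ be so large that $T^\delta\le\ep^2$. By \eqref{small} with $v^\flat=\ka^\flat=0$, we have $\|(v,\ka)\|_I\ls\ep$. So there is $t_n\in(0,T)$ with $\|\ka_+(t_n)\|_\cB\ls2^{n/2}$.

The velocity solves \eqref{lame} with $G=(A(F)-A(\mathbb I))\nabla v+\bP+\cE\sigma\ka$, and $\|G\|_\bL\ls\ep^2$. By \eqref{low}, $\|(mv)(t_n)\|_Y\ls\ep^2$. Also $\sigma\ka=\sigma\ka_3\nu$ and $\|\nu-e_3\|_\cB\ls\ep$. Integrating \eqref{lame} over $(0,t_n)$ therefore gives
\[
\|X(t_n)-X_0-z\|_\cW\ls\ep^2,\qquad\text{where}\quad\cL z=\Big(\int_0^{t_n}\sigma\ka_3\Big)e_3\delta_\Sigma .
\]
Let $S_n=S(2^{-n}D)$, where $S$ is smooth, vanishes near $0$, and equals $1$ for $|\xi|\ge1$. We have $\|\ka_3[X]-\Delta_*X_3\|_{\cB^-}\ls\ep^2$ and $\|S_n\ka_+(t_n)\|_{\cB^-}\ls2^{-n/2}$. Hence, in $L^\infty(\Sigma_+)$,
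\begin{equation}\label{flattened}
S_n|D|z_3=-\ep|D|\zeta_n+O(\ep^2)+o(1).
\end{equation}

In $\Omega_+$ the field $z$ solves $\mu\Delta z+(\mu'+\mu/3)\nabla\dv z=0$, and on $\Sigma_+$ it satisfies $\p_3z_*+\nabla_*z_3=0$. The horizontal divergence of this boundary condition reads $\p_3^2z_3=\p_3\dv z+\Delta_*z_3$. Inserting it in the third equation gives, for each Fourier mode,
\[
(\mu'+4\mu/3)\,\p_3\dv z=2\mu|D|^2z_3\quad\text{on }\Sigma_+ .
\]
The function $\dv z$ is bounded and harmonic in $\Omega_+$. So on $\Sigma_+$ the Fourier coefficients of $\p_3\dv z-|D|\dv z$ are $O(|\xi|e^{-\ell|\xi|})$. With \eqref{flattened} this gives
\[
S_n\dv z=-\frac{2\mu}{\mu'+4\mu/3}\,\ep|D|\zeta_n+O(\ep^2)+o(1)\quad\text{on }\Sigma_+ .
\]
The operators $S_n$ are uniformly bounded on $L^\infty$. So for small $\ep$ and large $n$ we have $\|\dv z\|_{L^\infty}\gtrsim\ep$. Finally,
\[
\rho^n\circ X(t_n)=\det\nabla X_0/\det F(t_n)=1-\dv z+O(\ep^2).
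\]
Discarding finitely many $n$ completes the proof.
\end{proof}

\section{Higher regularity}

In this section $k=4N$, $X^\circ=X_0$, and constants may depend on $M$. The number $\ep_0$ in \eqref{Theta} is chosen in terms of $M$. For $s=k$ in the layers and $s=k-\frac12$ on $\Sigma$, put
\[
\|G\|_{\bG^s}=\sum_{j\le2N}\|\dt^jG\|_{L^2H^{s-2j}}+\sum_{j<2N}\|\dt^jG\|_{L^\infty H^{s-2j-1}} .
\]
The second sum is controlled by the first and by its value at $t=0$. Also put
\[
\|h\|_\bK=\|h\|_{L^2H^{k-3/2}}+\sum_{j<2N}\|\dt^jh\|_{L^2H^{-1/2}},\qquad
\mathfrak N(v,\ka)=\|\nabla v\|_{\bG^k}+\|\sigma\ka\|_{\bG^{k-1/2}}+\|\dt\ka\|_\bK .
\]
We call $v$, $\ka$ or $G$ \emph{flat} if its time derivatives of order less than $2N$ vanish at $t=0$. For $h\in\bK$ we require this for orders less than $2N-1$. Flat functions extend by zero to $t<0$, so the intermediate derivative inequalities \cite{LM} hold for them uniformly in $T$.

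\subsection{The linear problem}

Let $G\in\bG^k$ and $v_j\in H^{k-2j}$ for $j\le2N$. Suppose that
\begin{equation}\label{cc}
v_j\in V_2,\qquad mv_{j+1}+\cL v_j=\Div\dt^jG(0)\qquad(j<2N).
\end{equation}
Solve the $2N$ times differentiated equation \eqref{lame} with initial velocity $v_{2N}$ by Lions' theorem \cite{LM}. Then integrate $2N$ times, with the $v_j$ as constants of integration. By \eqref{cc} we get a solution of \eqref{lame} with $\dt^jv(0)=v_j$ and
\begin{equation}\label{top}
\|\dt^{2N}v\|_{L^\infty L^2\cap L^2V_2}+\|m\dt^{2N+1}v\|_{L^2V_2^-}\ls\|v_{2N}\|_0+\|\dt^{2N}G\|_{L^2L^2}.
\end{equation}
Proposition \ref{elliptic} gives $\|\dt^jv\|_{k-2j+1}\ls\|\dt^{j+1}v\|_{k-2j-1}+\|\dt^jG\|_{k-2j}$ for $j<2N$. By downward induction,
\begin{equation}\label{lamehigh}
\|\nabla v\|_{\bG^k}\ls\sum_{j\le2N}\|v_j\|_{k-2j}+\|G\|_{\bG^k}.
\end{equation}

\begin{prop}\label{linhigh}
Let $T$ be small, and let $G\in\bG^k$ and $h\in\bK$ be flat. Then \eqref{linear}, with $X=X_0$ and zero data, has a unique flat solution, and $\mathfrak N(v,\ka)\ls\mathfrak D:=\|G\|_{\bG^k}+\|h\|_\bK$.
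\end{prop}

\begin{proof}
We eliminate $v$ by \eqref{lamehigh} and use the method of continuity for \eqref{family}, as before. So it suffices to prove the estimate for flat solutions, uniformly in $\vartheta$. Differentiating \eqref{family} in time gives
\[
\|\dt^{2N}\ka\|_{L^2H^{-1/2}}\ls\|\dt^{2N-1}\nabla v\|_{L^2H^1}+\|\dt^{2N-1}\sigma\ka\|_{L^2H^{1/2}}+\mathfrak D\ls\sqrt T\,\mathfrak N+\mathfrak D .
\]
By \eqref{top}, $\|\dt^{2N}v\|_{L^2H^1}$ has the same bound. Interpolation then gives, for any $\ep>0$,
\[
\|\dt v\|_{L^2H^{k-1}}\le\ep\mathfrak N+C_\ep(\sqrt T\,\mathfrak N+\mathfrak D).
\]
Next, \eqref{reduced} and \eqref{surf2} give
\[
\|\dt\ka\|_{L^2H^{k-3/2}}+\|\sigma\ka\|_{L^2H^{k-1/2}}\ls\mathfrak D+\|\dt v\|_{L^2H^{k-1}} .
\]
These bounds control $\|\dt\ka\|_\bK$ and, by interpolation, $\|\sigma\ka\|_{\bG^{k-1/2}}$. Then \eqref{lamehigh} controls $\|\nabla v\|_{\bG^k}$. Altogether $\mathfrak N\ls\ep\mathfrak N+C_\ep(\sqrt T\,\mathfrak N+\mathfrak D)$. Choose $\ep$ and then $T$ small.
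\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{high}]
Step 1 -- Products.

Let $\|a\|_\bM=\sum_{j\le2N}\|\dt^ja\|_{L^\infty H^{k-2j}}$. By the Sobolev product rule, $\bM$ is an algebra on which smooth functions act in a locally Lipschitz way. We have $\|F\|_\bM\ls1+\|\nabla v\|_{\bG^k}$, and for flat $G$ we have $\|\int_0^tG\|_\bM\ls\sqrt T\|G\|_{\bG^k}$. Whenever $aG$ is flat,
\begin{equation}\label{prod1}
\|aG\|_{\bG^k}\ls\big(\|a\|_{L^\infty L^\infty}+\sqrt T\|a\|_\bM\big)\|G\|_{\bG^k}.
\end{equation}
Indeed, every term of the Leibniz formula in which a derivative falls on $a$ is bounded in $L^\infty L^2$ by $\|a\|_\bM\|G\|_{\bG^k}$. On $\Sigma$ we have
\begin{equation}\label{prod2}
\|\dv_*G\|_\bK\ls\|G\|_{\bG^k},\qquad
\|\jD(a\psi)\|_\bK\ls\big(\|a\|_{L^\infty H^k}+\sqrt T\|a\|_\bM\big)\|\psi\|_{\bG^{k-1/2}},
\end{equation}
because $\dt^j(a\psi)\in L^\infty H^{1/2}$ for $j<2N$.

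Step 2 -- An approximate solution.

Differentiating \eqref{lag} formally inside the layers determines $v_j=\dt^jv(0)\in H^{k-2j}$ for $j\le2N$. It also determines $\ka_j=\dt^j\ka[X](0)$. We have $\ka_0\in H^{k-3/2}$, $\sqrt\sigma\ka_0\in H^{k-1}$, and $\ka_j\in H^{k-2j-1/2}$ for $1\le j<2N$. Choose $\varphi_j\in C_c^\infty(\mathbb R)$ with $\varphi_j^{(i)}(0)=\delta_{ij}$, and put
\[
\ka^a=e^{-t\sigma\jD}\ka_0+\sum_{j=1}^{2N-1}\varphi_j(t\jD^2)\jD^{-2j}\big(\ka_j-(-\sigma\jD)^j\ka_0\big).
\]
Then $\dt^j\ka^a(0)=\ka_j$ for $j<2N$. Parseval's identity gives $\|\sigma\ka^a\|_{\bG^{k-1/2}}+\|\dt\ka^a\|_\bK\ls1$; for the first term one uses $\|\sigma e^{-t\sigma\jD}\ka_0\|_{L^2H^{k-1/2}}\le\|\sqrt\sigma\ka_0\|_{k-1}$.

By the trace theorem \cite{LM} there is a bounded $G^a\in\bG^k$ with $\dt^jG^a(0)=\nabla v_j$ for $j<2N$. For a matrix field $G$ write
\[
\mathcal G(G)=(A(F)-A(F^\circ))G+\bP(m,F),\qquad\text{where }F=F^\circ+\int_0^tG .
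\]
The compatibility conditions say precisely that \eqref{cc} holds for the stress $\mathcal G(G^a)+\cE\sigma\ka^a\in\bG^k$. Let $v^a$ be the resulting solution of \eqref{lame}. Then $\dt^jv^a(0)=v_j$ and $\mathfrak N(v^a,\ka^a)\ls1$.

Step 3 -- Contraction.

We seek $(v,\ka)=(v^a+w,\ka^a+\chi)$ with $w$ and $\chi$ flat. The pair $(w,\chi)$ must solve the problem of Proposition \ref{linhigh} with
\[
G=\mathcal G(\nabla v)-\mathcal G(G^a),\qquad h=\cF[X](v,\ka)-\cF[X_0](w,\chi)-\dt\ka^a .
\]
Both are flat. For $h$ this uses the identities $\dt\ka[X]=\cD[X]v$ and $\Pi[X]\ka[X]=0$. At $(w,\chi)=0$ their norms are $\ls1$.

On the ball $\mathfrak N(w,\chi)\le R$ we have $\|F-F^\circ\|_{L^\infty H^k}\le C(R)\sqrt T$. For two elements of the ball, $\|F_1-F_2\|_\bM\ls\sqrt T\|\nabla(w_1-w_2)\|_{\bG^k}$. By \eqref{prod1} and \eqref{prod2}, the map $(w,\chi)\mapsto(G,h)\in\bG^k\times\bK$ has Lipschitz constant $C(R)\sqrt T$. Choosing $R$ large and then $T$ small, both in terms of $M$, we obtain a fixed point.

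By Lemma \ref{constraint}, $\ka=\ka[X]$. So $v$ is the unique solution of \eqref{lag}. We have $\mathfrak N(v,\ka)\ls1$, and the left side of \eqref{top} is $\ls1$ as well. Moreover,
\[
\tfrac d{dt}\|\sqrt\sigma\ka\|_{k-1}^2\le2\|\sigma\ka\|_{k-1/2}\|\dt\ka\|_{k-3/2}
\]
bounds $\sqrt\sigma\ka$ in $L^\infty H^{k-1}$. The pointwise density bounds hold for small $T$.

The Lagrangian data allowed by the theorem lie in a compact set of data of type (A). So, after decreasing $T$, the estimate \eqref{rate} holds uniformly. Since $\ka$ is bounded in $L^\infty H^{k-3/2}\subset L^1\cB$, the last claim of the theorem follows.

Step 4 -- Flattened coordinates.

By the chain rule, an $H^{k+1}$ diffeomorphism of a layer with Jacobian bounded below has an $H^{k+1}$ inverse. It also acts boundedly by composition on $H^s$ for $0\le s\le k+1$. We apply this first to $(X_*,x_3)$, which is close to the identity. The functions $z_\pm+\eta_\pm$ are the traces of $X_3$ composed with its inverse, so $\eta\in L^\infty H^{k+1/2}$. For small $T$, the maps $\Theta$ and $\Psi=X^{-1}\circ\Theta$ are then diffeomorphisms of the layers, bounded in $L^\infty H^{k+1}$.

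Next, $\cH=(\ka_3/\cN_3)\circ X_*^{-1}$. This is an elliptic equation $c^{ij}(\nabla_*\eta)\p_i\p_j\eta=\cH$ with coefficients in $H^{k-1/2}$. Hence $\sqrt\sigma\eta\in L^\infty H^{k+1}$ and $\sigma\eta\in L^2H^{k+3/2}$.

Write $\mathcal C^s=L^\infty H^s\cap L^2H^{s+1}$. The functions $u_i=(\dt^iv)\circ\Psi$ lie in $\mathcal C^{k-2i}$ for $i\le2N$, and the first of them is $\hat u$. Also $\hat\rho\in L^\infty H^k$. With $W=(\nabla\Theta)^{-1}(\hat u-\dt\Theta)$ we have
\[
\dt u_i=u_{i+1}-W\cdot\nabla u_i,\qquad\dt\eta=\hat u_3-\hat u_*\cdot\nabla_*\eta,\qquad
\dt\hat\rho=-W\cdot\nabla\hat\rho-\hat\rho\tr(\nabla\hat u(\nabla\Theta)^{-1}).
\]
Differentiate these identities in time and use the product rule. By induction on $j=0,\dots,2N$ we obtain, in this order,
\[
\dt^ju_i\in\mathcal C^{k-2i-2j}\ (i+j\le2N),\quad\dt^{j+1}\eta\in\mathcal C^{k-2j-1/2},\quad
\dt^{j+1}\Theta,\ \dt^jW\in\mathcal C^{k-2j},\quad\dt^{j+1}\hat\rho\in\mathcal C^{k-2j-1}.
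\]
For $\eta,\Theta,W,\hat\rho$ we claim only the $L^\infty$ bound when $j=0$, and only the $L^2$ bound when $j=2N$. Finally,
\[
\dt^{2N+1}\hat u=(\dt+W\cdot\nabla)u_{2N}-\sum_{i\le2N}\dt^{2N-i}(W\cdot\nabla u_i).
\]
The sum lies in $L^2L^2$. The first term, multiplied by $\hat\rho\det\nabla\Theta$, is the functional $\phi\mapsto\langle m\dt^{2N+1}v,\phi\circ\Psi^{-1}\rangle$, which is bounded in $L^2V_2^-$ by \eqref{top}. All these bounds depend only on $M$.
\end{proof}

\appendix

\section{Elliptic estimates}\label{app}

\subsection{Korn's inequality}

On a bounded Lipschitz domain in $\mathbb R^3$, the $H^1$ norm of a vector field is controlled by the $L^2$ norms of the field and of its trace-free symmetric gradient \cite[Theorem 1.1]{Dain}. Fields whose trace-free symmetric gradient vanishes are polynomials. A horizontally periodic field of this kind depends only on $y_3$, and hence is constant. Apply these facts to $v\circ(X^\circ)^{-1}$ on a period cell. The usual compactness argument gives
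\[
\langle\cL v,v\rangle\ge c\|\nabla v\|_0^2\qquad(v\in V_2).
\]
This inequality persists under small $L^\infty$ changes of the tensor $A=A(F^\circ)$. It also implies that the matrix $\zeta\mapsto(A(\zeta\otimes e_3))e_3$ is uniformly positive definite.

\subsection{Regularity}

\begin{prop}\label{elliptic}
Let $X^\circ$ be admissible.
\begin{enumerate}
\item $\cL:V_r\to V_r^-$ is an isomorphism for $1<r<\infty$, and $\nabla\cL^{-1}\Div$ is bounded on $L^2_\gamma$.
\item $\|\cL^{-1}(\Div G+f)\|_\cW\ls\|G\|_\cA+\|f\|_Y$.
\item If $X^\circ\in H^{k+1}$ with $k\ge3$, then $\|\cL^{-1}(\Div G+f)\|_{j+1}\ls\|G\|_j+\|f\|_{j-1}$ for $1\le j\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (3) is the usual $L^2$ theory. Horizontal difference quotients preserve $V_2$, and the equation gives $\p_3^2v$ in each layer.

For (1) we follow the mean oscillation method of Dong and Kim \cite{DK}. Let $\cL v=\Div G$. The constants below depend only on coercivity, on $\|A\|_{L^\infty}$, and on the horizontal modulus of continuity $\varpi$ of $A$. So we may assume that $A$ and $G$ are piecewise smooth, and then $\nabla v$ is bounded. Put $U=(\nabla_*v,(A\nabla v)e_3)$, so that $|U|\approx|\nabla v|$.

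Let $Q_R$ be the intersection of $\Omega$ with a small cube of radius $R$ centered at $x^0\in\bar\Omega$. The tensor $\bar A(x_3)=A(x^0_*,x_3)$ is coercive on the elements of $V_2$ that vanish outside $Q_R$. So we can write $v=w+z$, where $z$ is such an element, $\int\bar A\nabla w:\nabla\phi=0$ for all such $\phi$, and
\[
\|\nabla z\|_{L^2(Q_R)}\ls\varpi(R)\|U\|_{L^2(Q_R)}+\|G\|_{L^2(Q_R)} .
\]
Horizontal derivatives of $w$ solve the same equation as $w$. Caccioppoli's inequality therefore controls all $\nabla\nabla_*^jw$ in $L^2(Q_{R/2})$. Put $\bar U=(\nabla_*w,(\bar A\nabla w)e_3)$. The equation gives
\[
|\nabla\nabla_*^j\bar U|\ls|\nabla\nabla_*^{j+1}w|\ls|\nabla_*^{j+1}\bar U| .
\]
Hence every $\nabla_*^j\bar U$ lies in $H^1(Q_{R/2})$, and so every one of them is bounded. The last display then bounds $\nabla\bar U$. After scaling, this reads $R\|\nabla\bar U\|_{L^\infty(Q_{R/2})}\ls R^{-3/2}\|\nabla w\|_{L^2(Q_R)}$.

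Let $\mathcal M$ be the maximal operator on $\Omega$ and $\mathcal M_2U=(\mathcal M|U|^2)^{1/2}$. Compare $U$ with $\bar U$ on $Q_{\tau R}$, for $\tau\le1/2$ and $R\le R_0$, and use the energy estimate on larger cubes. This bounds the sharp maximal function:
\[
U^\#\ls(\tau+\tau^{-3/2}\varpi(R_0))\mathcal M_2U+\tau^{-3/2}\mathcal M_2G+C(\tau,R_0)\|G\|_0 .
\]
For $0\le\beta<1$, the weight $d^{-\beta}$ belongs to the Muckenhoupt class $A_1$. So for $r>2$, the operator $\mathcal M_2$ is bounded on $L^r(d^{-\beta})$, and the Fefferman--Stein inequality $\|U\|_{L^r(d^{-\beta})}\ls\|U^\#\|_{L^r(d^{-\beta})}+\|U\|_{L^1}$ holds \cite[Section 2]{DK}. Choosing $\tau$ and then $R_0$ small, we find that $\nabla\cL^{-1}\Div$ is bounded on $L^r(d^{-\beta})$.

The case $\beta=0$ and the symmetry of $\cL$ give the first part of (1). Interpolation with change of measure between $L^{3/2}$ and $L^r(d^{-\beta})$, with $r$ close to $2$, gives boundedness on $L^2(d^{-2\gamma})$, because $2\gamma<1$. Duality gives the second part.

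For (2), let $A^*$ be piecewise smooth and close to $A$ in $\cA$. Put $E_0=L^p\times V_p^-$ and $E_1=W^{1,p}(\Omega_\pm)\times L^p$. By (1), a Neumann series and horizontal difference quotients, the solution for the tensor $A^*$ satisfies
\[
\|\nabla v\|_{L^p}\le C_0\|(G,f)\|_{E_0},\qquad
\|\nabla v\|_{W^{1,p}(\Omega_\pm)}\le C_0\|(G,f)\|_{E_1}+C_*\|(G,f)\|_{E_0}.
\]
Here $C_0$ does not depend on $A^*$, and $C_*\ge1$. In both couples, add $C_*$ times the lower norm to the higher norm. Up to absolute constants, this changes $K(t,\cdot)$ by adding $\min\{1,C_*t\}$ times the lower norm. Interpolation therefore gives
\[
\|\nabla v\|_\cA+C_*^{3/p}\|\nabla v\|_{L^p}\le C_0'\big(\|G\|_\cA+\|f\|_Y+C_*^{3/p}\|(G,f)\|_{E_0}\big),
\]
with $C_0'$ independent of $A^*$. In the norm on the left, multiplication by $A-A^*$ has norm $\ls\|A-A^*\|_\cA$. A Neumann series now proves (2).
\end{proof}

\begin{remark}\label{dense}
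The proof applies equally to the identity tensor, for which $v=-\cL^{-1}\Div\nabla v$. Approximating $\nabla v$ by piecewise smooth fields shows that piecewise smooth elements of $V_2$ are dense in $\cW$ and in $V_2\cap H^{k+1}$.
\end{remark}

\end{document}
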